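\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Sid}{\mathsf{Sid}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On ratios, lines and Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We give a short proof of Shkredov's theorem that a finite set $A$ of real
numbers, or a small subset $A$ of a prime field, has a subset of size
$\gg |A|^{1/2+c}$ in which either the differences or the ratios repeat only
boundedly often. The one external tool is a bound for incidences between
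points and lines, and the constants are explicit.
}

\section{Introduction}

A subset $S$ of an abelian group is called a {\it $k$--Sidon set} if the
equation $x-y=d$ has at most $k$ solutions $x,y\in S$ for every $d\neq 0$.
The case $k=1$ gives the classical Sidon sets. Let $\Sid_k(A)$ denote the
largest cardinality of a $k$--Sidon subset of $A$. For a subset of a field
there are two such quantities, $\Sid^+_k(A)$ and $\Sid^\times_k(A)$.

Koml\'os, Sulyok and Szemer\'edi \cite{KSS} showed that
$\Sid^+_1(A)\gg |A|^{1/2}$ for any finite set of integers, and arithmetic
progressions attain this order. Klurman and Pohoata \cite{KP} asked whether
the exponent $1/2$ can always be exceeded for at least one of the two
operations. Shkredov \cite[Theorem 1]{Sh} proved that it can, provided that
bounded multiplicities are allowed. Our purpose is to give a simpler proof of
his theorem.

\begin{theorem}\label{t:main}
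There are absolute constants $c>0$ and $K\ge 1$ with the following property.
Let $\F=\R$ or $\F=\F_p$, and let $n$ be a positive integer, with $n<\sqrt p$
in the second case. Then every set $A\subseteq\F$ of size $n$ satisfies
\begin{equation}\label{f:lower}
 \max\{\Sid^+_K(A),\,\Sid^\times_K(A)\}\gg n^{1/2+c}\,.
\end{equation}
In the opposite direction, some set $A\subseteq \F$ of size $n$ satisfies
\begin{equation}\label{f:upper}
 \max\{\Sid^+_k(A),\,\Sid^\times_k(A)\}\ll k^{1/2}n^{2/3}
 \qquad\mbox{for all } k\ge 1\,.
\end{equation}
\end{theorem}

Examples with the exponent $2/3$ were also found by Roche--Newton and Warren
and by Green and Peluse, see \cite{RNW}.

There are two proofs of \eqref{f:lower} in \cite{Sh}. Both begin with an
iteration over the higher energies of $A$, and the first also uses the
Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality. Both
end by bounding the number of representations of each product. This requires
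an incidence theorem for hyperbolas, which in the prime field rests on growth
in $\mathrm{SL}_2(\F_p)$, see \cite{Sh_hyp}. Jing and Mudgal \cite{JM} treated
the variant for sums and products of integers, with multiplicity $31$. They
replaced the iteration by a single dichotomy on the number of popular sums,
and we borrow this idea. Their key step is still a bound for hyperbolas, which
they derive from an incidence theorem for real M\"obius transformations.

We avoid hyperbolas by counting ratios instead of products. If $a+u$ and
$qa+v$ belong to $A$, then the line of slope $q$ through $(u,v)$ meets
$A\times A$ at the point $(a+u,qa+v)$. Thus only lines occur. There can be no
saving for every single ratio (consider $q=1$), but none is needed, because the
random construction of a Sidon set tolerates almost $|A|^{1/2}$ exceptional
ratios. This leads to the following estimate, whose notation is explained in
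Section \ref{sec:def}.

\begin{theorem}\label{t:energy}
Let $A\subseteq\F^*$ and $P\subseteq\F$ be finite sets with
$1\le |P|\le |A|$, and let $|A|<\sqrt p$ if $\F=\F_p$. Define $f:A\to[0,1]$ by
\begin{equation}\label{f:f}
 f(a)=\frac{|(a+P)\cap A|}{|P|}\,.
\end{equation}
Then for every integer $s$ with $1\le s\le |P|$ we have
\[
 \E^\times_4(f)\lesssim s\,\|f\|_1^4+\frac{|A|^5}{|P|\,s^{1/3}}\,.
\]
\end{theorem}

The proof is one application of H\"older's inequality, followed by the count
of collinear quadruples in the two grids $P\times P$ and $A\times A$. To deduce
\eqref{f:lower} we sample $A$ uniformly if it has few popular differences.
Otherwise we let $P$ consist of popular differences and sample $A$ with the
weight $f$.

Theorem \ref{t:main} is proved completely in Section \ref{sec:proof}. The last
section is a supplement. It shows that the same argument gives $K=30$ and
$c=1/300$, and that it lowers the multiplicity $31$ of \cite{JM} to $11$, in
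both fields. We make no claim about the original question $K=1$.

\section{Definitions}\label{sec:def}

Throughout, $\Gr$ is an abelian group, $\F$ is $\R$ or $\F_p$, and
$\F^*=\F\setminus\{0\}$. The superscripts $+$ and $\times$ refer to the groups
$(\F,+)$ and $(\F^*,\times)$. In particular, $\Sid_k^\times(A)$ means
$\Sid_k^\times(A\setminus\{0\})$.

A function on a finite set $A\subseteq \Gr$ is extended by zero to all of
$\Gr$. For such a function $f\ge 0$ put
\[
 \|f\|_1=\sum_x f(x)\,,\qquad r_f(d)=\sum_x f(x)f(x+d)\,,\qquad
 \E_k(f)=\sum_d r_f(d)^k\,.
\]
In $\F^*$ the second formula reads $r^\times_f(q)=\sum_x f(x)f(qx)$. If $f$ is
the indicator of $A$, we write $r_{A-A}(d)$ and $\E_k(A)$; the latter is the
usual {\it higher energy}. Note that $r_{A-A}(d)\le |A|$ and
$\sum_d r_{A-A}(d)=|A|^2$.

For a finite set $X\subseteq\F$ and for $q\in\F^*$, $t\in\F$, let $i_X(q,t)$ be
the number of points of $X\times X$ on the line $y=qx+t$. Then
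$\sum_t i_X(q,t)=|X|^2$. The number of collinear quadruples in the direction
$q$ is
\[
 \T_X(q)=\sum_t i_X(q,t)^4\,.
\]

All constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute. The
notation $a\lesssim b$, or $b\gtrsim a$, stands for $a\ll b\log^C(2|A|)$ with
an absolute constant $C$.

The only result that we quote is the point--line incidence bound of Stevens
and de Zeeuw \cite[Theorem 4]{SdZ}, in the case of a square grid.

\begin{theorem}\label{t:SdZ}
Let $X\subseteq\F$ have $m$ elements, and take $N\ge m$ distinct lines in
$\F^2$. If $\F=\F_p$, assume that $mN\le p^2$. Then the number of incidences
between these lines and $X\times X$ is $O(m^{5/4}N^{3/4}+N)$.
\end{theorem}

Over $\R$ this is a weak form of the Szemer\'edi--Trotter theorem \cite{ST}.
Over $\F_p$ we need only the range $m<\sqrt p$, where it also follows from the
recent extension of that theorem by Lewko \cite{L} and by Miao and Xie
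\cite{MX}.

\section{Proof of the main result}\label{sec:proof}

The first lemma is the deletion argument of Alon and Erd\H{o}s \cite{AE}, which
was applied to higher energies in \cite{Sh}. We need a version with weights.

\begin{lemma}\label{l:random}
Let $A\subseteq\Gr$ be finite, let $k\ge 2$ be an integer, and let
$f:A\to[0,1]$ be a non--zero function. Then $\Sid_{3k-3}(A)\ge M/4$, where
\[
 M=\min\left\{\|f\|_1,\
 \left(\frac{\|f\|_1^{2k}}{\E_k(f)}\right)^{1/(2k-1)}\right\}.
\]
\end{lemma}

\begin{proof}
Put $\rho=M/(2\|f\|_1)\le 1/2$, and select each $a\in A$ independently with
probability $\rho f(a)$. On average $M/2$ elements are selected. The expected
number of tuples of $2k$ distinct selected elements with
\begin{equation}\label{f:tuple}
 x_1-y_1=\dots=x_k-y_k
\end{equation}
is at most $\rho^{2k}\E_k(f)\le 4^{-k}M$. Delete one element of every such
tuple. For some outcome the remaining set $S$ has at least $M/4$ elements.

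Fix $d\ne 0$. A pair $(y+d,y)$ shares an element with at most two other pairs
of this form. Hence among any $3k-2$ such pairs one can greedily find $k$
disjoint ones, and these solve \eqref{f:tuple} in distinct elements. Therefore
$r_{S-S}(d)\le 3k-3$.
\end{proof}

Next we count collinear quadruples. This consequence of Theorem \ref{t:SdZ} is
known \cite{P,MPRRS}, and we include its derivation.

\begin{lemma}\label{l:quad}
Let $X\subseteq\F$ have $m\ge 1$ elements, with $m<\sqrt p$ if $\F=\F_p$. Then
for any $Q\subseteq\F^*$ with $|Q|\le m^2$ we have
\[
 \sum_{q\in Q}\T_X(q)\ll m^5\log (2m)\,.
\]
\end{lemma}

\begin{proof}
Consider the lines that meet $X\times X$ and have slope in $Q$. Let
$i_1\ge i_2\ge\dots$ be the numbers of points of $X\times X$ on them, so that
our sum equals $\sum_j i_j^4$. We claim that $i_j^4\ll m^5/j$ for $j\le m^3$.
If $j<m$, this follows from $i_j\le m$. If $m\le j\le m^3$, then Theorem
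\ref{t:SdZ} applies to the first $j$ lines (in $\F_p$ we have
$mj\le m^4<p^2$) and gives $j\,i_j\ll m^{5/4}j^{3/4}$, as claimed.

Thus the first $m^3$ lines contribute $O(m^5\log(2m))$, and any later line has
$i_j^2\ll m$. Since two points determine a line,
\[
 \sum_j i_j^2=\sum_j i_j(i_j-1)+\sum_j i_j\le m^4+|Q|m^2\le 2m^4\,.
\]
So the later lines contribute $O(m^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy}]
For $q\in\F^*$ the number $|P|^2r^\times_f(q)$ counts the triples
$(a,u,v)\in A\times P\times P$ for which $qa$, $a+u$ and $qa+v$ lie in $A$.
The two points
\[
 (a+u,\,qa+v)\in A\times A\qquad\mbox{and}\qquad (u,v)\in P\times P
\]
lie on a common line of slope $q$, and they determine the triple. Write
$i_Ai_P=i_A\cdot i_P^{1/3}\cdot i_P^{2/3}$ and use H\"older's inequality with
the exponents $4$, $12$, $3/2$. This gives
\[
 |P|^2\,r^\times_f(q)\le\sum_t i_A(q,t)\,i_P(q,t)
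 \le \T_A(q)^{1/4}\,\T_P(q)^{1/12}\,|P|^{4/3}\,,
\]
that is,
\begin{equation}\label{f:key}
 r^\times_f(q)^4\le \T_A(q)\,\T_P(q)^{1/3}\,|P|^{-8/3}\,.
\end{equation}

The function $r_f^\times$ is supported on the ratio set $A/A$, which has at
most $|A|^2$ elements. Set aside the $s$ ratios $q\in A/A$ with the largest
values of $\T_P(q)$, or all ratios if there are fewer than $s$. Since
$r^\times_f(q)\le\|f\|_1$, they contribute at most $s\|f\|_1^4$ to
$\E_4^\times(f)$.

For any other ratio, $\T_P(q)$ is at most the average of those $s$ values.
Hence $\T_P(q)\lesssim |P|^5/s$ by Lemma \ref{l:quad} with $X=P$. By
\eqref{f:key} and Lemma \ref{l:quad} with $X=A$, the other ratios together
contribute
\[
 \lesssim \frac{1}{|P|\,s^{1/3}}\sum_{q\in A/A}\T_A(q)
 \lesssim \frac{|A|^5}{|P|\,s^{1/3}}\,.\qedhere
\]
\end{proof}

The lower bound of Theorem \ref{t:main} now follows quickly.

\begin{proof}[Proof of \eqref{f:lower}]
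After discarding zero we may assume that $A\subseteq\F^*$ and $|A|=n\ge 1$. Put
$\eps=1/140$, and call $d\in \F$ {\it popular} if $r_{A-A}(d)\ge n^{1-\eps}$.

Suppose that fewer than $n^{3/7}$ elements are popular. Then
\[
 \E^+_{81}(A)\le n^{3/7}\cdot n^{81}+n^{80(1-\eps)}\cdot n^2=2n^{81+3/7}\,.
\]
Lemma \ref{l:random}, applied to the indicator of $A$ with $k=81$, gives
\[
 \Sid^+_{240}(A)\gg n^{(81-3/7)/161}=n^{1/2+1/2254}\,.
\]

Otherwise, let $P$ consist of $\lceil n^{3/7}\rceil$ popular elements, and
define $f$ by \eqref{f:f}. Then
\[
 \|f\|_1=\frac1{|P|}\sum_{u\in P}r_{A-A}(u)\ge n^{1-\eps}\,,
\]
while Theorem \ref{t:energy} with $s=|P|$ shows that
\[
 \E_4^\times(f)\lesssim |P|\,n^4+n^5|P|^{-4/3}\ll n^{31/7}\,.
\]
Lemma \ref{l:random}, applied to $f$ in the group $\F^*$ with $k=4$, gives
\[
 \Sid^\times_9(A)\gtrsim n^{(8-8\eps-31/7)/7}=n^{1/2+1/490}\,.
\]
So \eqref{f:lower} holds with $K=240$ and $c=1/2254$.
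\end{proof}

For the upper bound we use the product of an arithmetic and a geometric
progression, an example due to Balog and Wooley \cite{BW}. Such sets have
appeared in this problem before, see \cite[Section 3.2]{RNW} and
\cite[Section 4]{JM}. A generic choice of the common ratio makes the example
work in both fields. We need the usual count of differences.

\begin{lemma}\label{l:cover}
Suppose that a $k$--Sidon set $S\subseteq\Gr$ is covered by $l$ translates of a
progression $H=\{0,d,\dots,(h-1)d\}$. Then $|S|\le l+\sqrt{2khl}$.
\end{lemma}

\begin{proof}
Partition $S$ into sets $S_1,\dots,S_l$, each inside one translate. All
differences within the parts lie in $H-H$, which has fewer than $2h$ elements.
Hence
\[
 |S|^2/l-|S|\le\sum_{j=1}^l|S_j|(|S_j|-1)\le 2kh\,,
\]
and the bound follows.
\end{proof}

\begin{proof}[Proof of \eqref{f:upper}]
Put $m=\lfloor n^{1/3}\rfloor$ and $I=\{1,\dots,m^2\}\subseteq\F^*$. The
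equations $ix^j=i'$ with $i,i'\in I$ and $1\le j<m$ have at most $m^6/2$ roots
in total, and $m^6/2<p/2\le p-1$ if $\F=\F_p$. So some $\gamma\in\F^*$ solves
none of them. With $\Gamma=\{1,\gamma,\dots,\gamma^{m-1}\}$, the product set
$A_0=I\cdot\Gamma$ then has exactly $m^3$ elements.

The set $A_0$ is the union of the $m$ arithmetic progressions $\gamma^jI$, and
we apply Lemma \ref{l:cover} with $l=1$, $h=m^2$ to each of them. It is also
the union of the $m^2$ multiplicative translates $i\Gamma$, and we apply the
lemma in $\F^*$ with $l=m^2$, $h=m$. We obtain
\[
 \Sid_k^+(A_0)\le m\bigl(1+m\sqrt{2k}\bigr)\,,\qquad
 \Sid_k^\times(A_0)\le m^2+\sqrt{2km^3}\,.
\]
Both bounds are $O(k^{1/2}m^2)$. Finally, form $A$ by adding any
$n-m^3=O(m^2)$ new elements to $A_0$. This increases each of the two quantities
by $O(m^2)$, and Theorem \ref{t:main} is proved.
\end{proof}

\section{On the constants and on $B_2[g]$--sets}

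A set $S\subseteq\Gr$ is a {\it $B_2[g]$--set} if every element of $\Gr$ is a
sum of two elements of $S$ in at most $g$ ways, up to order. These are the sets
considered in \cite{JM}. Our argument applies to them as well, and the
constants improve if the level of popularity is allowed to depend on $A$.

\begin{proposition}
Bound \eqref{f:lower} holds with $K=30$ and $c=1/300$. Under the same
hypotheses, $A$ contains an additive $B_2[11]$--set or a multiplicative
$B_2[5]$--set of size $\gg n^{1/2+1/300}$.
\end{proposition}

\begin{proof}
We may assume that $A\subseteq \F^*$ and $n\ge 2$. List the elements
$d_1,d_2,\dots$ of $A-A$ so that the numbers $\alpha_j=r_{A-A}(d_j)/n$ do not
increase. If $j\alpha_j^{10}\le n^{3/7}$ for all $j\le n$, then
\[
 \E^+_{11}(A)\le n^{11}\sum_{j\le n}\alpha_j^{10}+(\alpha_n n)^{10}\,n^2
 \lesssim n^{11+3/7}\,,
\]
and Lemma \ref{l:random} gives $\Sid_{30}^+(A)\gtrsim n^{1/2+1/294}$.

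Otherwise, take $j\le n$ with $j\alpha_j^{10}>n^{3/7}$, put
$P=\{d_1,\dots,d_j\}$, and define $f$ by \eqref{f:f}. Then $\|f\|_1=\alpha n$
with $\alpha_j\le\alpha\le 1$. It follows that $|P|>\alpha^{-10}n^{3/7}$ and
$\alpha>n^{-2/35}$. So $s=\lfloor\alpha^4n^{3/7}\rfloor$ lies between $1$ and
$|P|$, and Theorem \ref{t:energy} yields
\[
 \E_4^\times(f)\lesssim(\alpha^8+\alpha^{26/3})\,n^{31/7}
 \ll\|f\|_1^8\,n^{-25/7}\,.
\]
Now Lemma \ref{l:random} gives
$\Sid_9^\times(A)\gtrsim n^{25/49}=n^{1/2+1/98}$. This proves the first
assertion.

For the second, return to the setting of Lemma \ref{l:random}. For
$z\in\Gr^{k-1}$ put $C(z)=\sum_y f(y)f(y+z_1)\cdots f(y+z_{k-1})$. By the
Cauchy--Schwarz inequality,
\[
 \sum_x\Bigl(\sum_y f(y)f(x-y)\Bigr)^k=\sum_z C(z)C(-z)
 \le\sum_z C(z)^2=\E_k(f)\,.
\]
Hence the proof of that lemma remains valid with
$x_1+y_1=\dots=x_k+y_k$ in place of \eqref{f:tuple}. Different unordered pairs
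with the same sum are disjoint. So we obtain a set of size at least $M/4$ in
which every sum has at most $k-1$ representations with distinct summands, up to
order. As $n\ge 2$, the characteristic of $\F$ is not two. Thus $y+y=x$ has one
solution $y\in\F$, while $y^2=x$ has at most two. The values $k=11$ and $k=4$
used above therefore give $g=11$ and $g=5$, respectively.
\end{proof}

\end{document}
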